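\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CORO}{\mathsf{CO}\mathcal{RO}}
\newcommand{\CRO}{\mathsf{CRO}}
\newcommand{\Int}{\mathsf{int}}
\newcommand{\Cl}{\mathsf{cl}}
\newcommand{\Up}{\mathord{\Uparrow}}
\newcommand{\up}{\mathord{\uparrow}}

\title{Choice-Free Stone Duality from One Lifting Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezhanishvili and Holliday proved in ZF that the category of Boolean algebras is dually equivalent to a category of spectral spaces, the UV-spaces. We give a short, self-contained proof of their theorem, including the representation of algebras and the characterization of their duals. We prove first that a homomorphism induces a p-morphism between spaces of proper filters. This reduces the representation of complements in an arbitrary Boolean algebra to an inspection of a three-point space, and no separate argument is needed for regularity or for joins. We also show that every continuous p-morphism between UV-spaces is spectral, so that compactness can be dropped from the definition of the morphisms.
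\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Stone's duality \cite{Stone} recovers a Boolean algebra (BA) from its space of ultrafilters, and it therefore depends on the Boolean Prime Ideal Theorem. Bezhanishvili and Holliday \cite{BH} removed this dependence by passing to the space $UV(\A)$ of all proper filters of a BA $\A$. They showed in ZF that $\A$ is isomorphic to the algebra of compact regular open subsets of $UV(\A)$, that the spaces so obtained are exactly the \emph{UV-spaces}, and that these spaces, with spectral p-morphisms, form a category dually equivalent to that of BAs \cite[Theorems 3.13, 5.4, and 6.7]{BH}.

In this paper, we give a simpler proof of all three statements, with the original definitions. The proof in \cite{BH} treats objects first and morphisms afterwards. It enlarges a filter at five separate places, each time needing the enlargement to be proper: once for regularity, twice for joins, once for complements, and once for the p-morphism condition. Our observation is that the last of these does the work of all five, provided it is done first.

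The reason is as follows. Inverse images under p-morphisms commute with the operation $\neg$ that is to represent complementation. Every element of a BA is the image, under a homomorphism, of the generator of the four-element BA. So once homomorphisms are known to induce p-morphisms, it is enough to check that $\neg$ represents complementation in the dual of the four-element BA, which has three points. Regularity and the formula for joins then follow from the laws of double negation and De Morgan. In the resulting proof a filter is enlarged only once, in Lemma \ref{Lifting}, and even there its properness needs no argument of its own.

Section \ref{Background} fixes terminology and discusses earlier work. Sections \ref{Representation}, \ref{Characterization}, and \ref{Duality} prove the representation, the characterization, and the duality, respectively. Section \ref{Continuity}, which is not needed for these, shows that the morphisms of the duality are simply the continuous p-morphisms. We work in ZF throughout, and no proof relies on a cited result.

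\section{Background}\label{Background}

For a poset $(P,\leqslant)$, a point $x\in P$, and a set $U\subseteq P$, put
\[\Up x=\{y\in P\mid x\leqslant y\},\qquad \neg U=\{x\in P\mid \Up x\cap U=\varnothing\}.\]
Thus $\neg U$ is the largest upset disjoint from $U$. Also, $\neg$ reverses inclusions and turns unions into intersections. We call $U$ \emph{regular} if $U=\neg\neg U$. If $\Int_\leqslant$ and $\Cl_\leqslant$ denote interior and closure in the topology of all upsets, then $\neg U=\Int_\leqslant(P\setminus U)$ and $\neg\neg U=\Int_\leqslant\Cl_\leqslant U$, so the regular sets are the regular opens of that topology.

\begin{definition}
A map $f\colon P\to Q$ of posets is a \emph{p-morphism} if $f[\Up x]=\Up f(x)$ for all $x\in P$. Equivalently, $f$ preserves order, and whenever $f(x)\leqslant z$ there is a $y\geqslant x$ with $f(y)=z$.
\end{definition}

\begin{lemma}\label{Commute}
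If $f\colon P\to Q$ is a p-morphism, then $f^{-1}[\neg U]=\neg f^{-1}[U]$ for all $U\subseteq Q$. In particular, inverse images of regular sets are regular.
\end{lemma}

\begin{proof}
The set $\Up f(x)=f[\Up x]$ misses $U$ iff $\Up x$ misses $f^{-1}[U]$.
\end{proof}

We regard a $T_0$ space $X$ as a poset under its specialization order: $x\leqslant y$ iff every open set containing $x$ contains $y$. Open sets are then upsets, and continuous maps preserve order. Following \cite{BH}, we write $\CORO(X)$ for the family of compact open sets that are regular in the sense above. We write $\CRO(X)$ for the family of compact sets $U$ such that $U=\Int\,\Cl\,U$ in the topology of $X$ itself.

A $T_0$ space is \emph{spectral} if it is compact, its compact opens form a basis closed under binary intersection, and it is \emph{sober}, meaning that each completely prime filter of open sets consists of the open neighborhoods of some point. A map is \emph{spectral} if inverse images of compact opens are compact open. We write $-$ for complementation in a BA and $\up a$ for the principal filter of $a$. The one-element BA is allowed; its dual will be the empty space.

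Spaces of filters have a long history; see Hofmann, Mislove, and Stralka \cite{HMS} for semilattices, Goldblatt \cite{Goldblatt} for ortholattices, and Moshier and Jipsen \cite{MJ} for lattices. The duality of \cite{BH} is surveyed in \cite{Holliday,Mohamed}. Closest to the present paper, after \cite{BH} itself, are its extensions to ortholattices by McDonald and Yamamoto \cite{MY} and to de Vries algebras by Massas \cite{Massas}. Both prove their representation theorems before turning to morphisms. In \cite{MY}, complementation is represented through an additional orthogonality relation rather than through the specialization order, while \cite{Massas} obtains regularity in the specialization order from a separate filter extension lemma.

The individual ingredients of our proof are known. The computation in Lemma \ref{Lifting} is the closing step of the verification of the p-morphism condition in \cite[Theorem 6.7]{BH}, where it is credited to Gabelaia and Jibladze; algebraically, it is a form of the congruence extension property of BAs. Lemma \ref{Commute} is a standard fact about intuitionistic Kripke frames. Taking the double complement of a finite union of basic opens, as we do in Theorem \ref{Rep}, is also how \cite{MY} proceeds. Proposition \ref{Boolean} is a case of Tarski's theorem on regular opens \cite{Tarski}. The routine verifications in Proposition \ref{Spectral} and Theorems \ref{Char} and \ref{Main} are essentially those of \cite{BH}. What we contribute is the deduction of the representation from the lifting lemma, by way of Lemma \ref{Complement}, together with the results of Section \ref{Continuity}. We have not seen either elsewhere.

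\section{Representation of BAs by lifting filters}\label{Representation}

\begin{definition}
For a BA $\A$, the space $UV(\A)$ has as points the proper filters of $\A$. Its topology is generated by the sets $\widehat{a}=\{F\in UV(\A)\mid a\in F\}$ for $a\in\A$.
\end{definition}

By the definition of a proper filter,
\begin{equation}\label{Meets}
\widehat{0}=\varnothing,\qquad \widehat{1}=UV(\A),\qquad \widehat{a\wedge b}=\widehat{a}\cap\widehat{b}.
\end{equation}
Hence the sets $\widehat{a}$ form a basis, the specialization order is inclusion, and $UV(\A)$ is $T_0$.

\begin{prop}\label{Spectral}
Let $\A$ be a BA.
\begin{enumerate}
\item $a\leq b$ iff $\widehat{a}\subseteq\widehat{b}$.
\item The compact opens of $UV(\A)$ are the finite unions of sets $\widehat{a}$.
\item $UV(\A)$ is a spectral space.
\end{enumerate}
\end{prop}

\begin{proof}
Each $\widehat{a}$ is either empty, when $a=0$, or has the least point $\up a$. This gives part 1. It also shows that $\widehat{a}$ is compact, since an open set containing $\up a$ includes $\widehat{a}$, and part 2 follows. By part 2 and (\ref{Meets}), only sobriety remains. Given a completely prime filter $\mathcal{F}$ of opens, $F=\{a\mid\widehat{a}\in\mathcal{F}\}$ is a proper filter by (\ref{Meets}). An open set $U$ lies in $\mathcal{F}$ iff some $\widehat{a}\subseteq U$ does, that is, iff $F\in U$.
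\end{proof}

A homomorphism $h\colon\A\to\B$ induces a map $h_+\colon UV(\B)\to UV(\A)$ by $h_+(F)=h^{-1}[F]$. Since $a\in h_+(F)$ iff $h(a)\in F$, we have
\begin{equation}\label{Natural}
h_+^{-1}[\widehat{a}]=\widehat{h(a)}.
\end{equation}

\begin{lemma}[Lifting]\label{Lifting}
For each homomorphism $h\colon\A\to\B$, the map $h_+$ is a spectral p-morphism.
\end{lemma}

\begin{proof}
By (\ref{Natural}) and Proposition \ref{Spectral}.2, $h_+$ is spectral, and it clearly preserves inclusion. Suppose $F\in UV(\B)$ and $h^{-1}[F]\subseteq G\in UV(\A)$. Let $H$ be the filter generated by $F\cup h[G]$, so that $G\subseteq h^{-1}[H]$. If $h(c)\in H$, then $b\wedge h(a)\leq h(c)$ for some $b\in F$ and $a\in G$. Hence $b\leq h(-a\vee c)$, so $-a\vee c\in h^{-1}[F]\subseteq G$, and since $a\in G$, we get $c\in G$. Thus $h^{-1}[H]=G$. As $0\notin G$, this also shows that $H$ is proper. So $H$ is a point above $F$ with $h_+(H)=G$.
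\end{proof}

\begin{lemma}\label{Complement}
For each BA $\A$ and $a\in\A$, we have $\neg\widehat{a}=\widehat{-a}$.
\end{lemma}

\begin{proof}
The dual of the four-element BA $\mathbf{4}=\{0,p,-p,1\}$ consists of the point $\{1\}$ and two incomparable points $\up p$ and $\up(-p)$ above it. Here $\widehat{p}=\{\up p\}$, and $\neg\widehat{p}=\{\up(-p)\}=\widehat{-p}$. Now let $h\colon\mathbf{4}\to\A$ be the homomorphism with $h(p)=a$. By (\ref{Natural}) and Lemmas \ref{Commute} and \ref{Lifting},
\[\neg\widehat{a}=\neg h_+^{-1}[\widehat{p}]=h_+^{-1}[\neg\widehat{p}]=h_+^{-1}[\widehat{-p}]=\widehat{-a}.\qedhere\]
\end{proof}

We can now prove the representation theorem. Its second part is \cite[Corollary 4.2]{BH}, attributed there to Jakl.

\begin{theorem}\label{Rep}
Let $\A$ be a BA and $X=UV(\A)$.
\begin{enumerate}
\item The map $a\mapsto\widehat{a}$ is an isomorphism from $\A$ onto $\CORO(X)$ ordered by inclusion. In this BA, meet is $U\cap V$, complement is $\neg U$, and join is $\Int_\leqslant\Cl_\leqslant(U\cup V)$.
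\item $\CORO(X)=\CRO(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U=\widehat{a_1}\cup\dots\cup\widehat{a_n}$ be any compact open set, where $n\geq0$, and put $a=a_1\vee\dots\vee a_n$. By Lemma \ref{Complement} and (\ref{Meets}),
\begin{equation}\label{Double}
\neg U=\widehat{-a_1}\cap\dots\cap\widehat{-a_n}=\widehat{-a},\qquad\text{and so}\qquad\neg\neg U=\widehat{a}.
\end{equation}
Thus a regular compact open set has the form $\widehat{a}$, and the case $n=1$ shows that every $\widehat{a}$ is regular. By Proposition \ref{Spectral}.1, $a\mapsto\widehat{a}$ is therefore an order isomorphism onto $\CORO(X)$. The operations are given by (\ref{Meets}), Lemma \ref{Complement}, and the case $n=2$ of (\ref{Double}).

For part 2, by (\ref{Double}) the largest upset disjoint from $U$ is open, so it is the largest open set disjoint from $U$. That is, $\neg U=\Int(X\setminus U)$. Applying this to the compact open set $\neg U$ as well, we get $\neg\neg U=\Int\,\Cl\,U$. So the two notions of regularity agree on compact opens.
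\end{proof}

\section{Characterization of the dual spaces}\label{Characterization}

For a point $x$ of a $T_0$ space $X$, let $\epsilon_X(x)=\{U\in\CORO(X)\mid x\in U\}$.

\begin{definition}[{\cite[Definition 5.1]{BH}}]\label{UVspace}
A $T_0$ space $X$ is a \emph{UV-space} if:
\begin{enumerate}
\item $\CORO(X)$ is a basis and is closed under $\cap$ and $\neg$;
\item each proper filter of $\CORO(X)$ has the form $\epsilon_X(x)$ with $x\in X$.
\end{enumerate}
\end{definition}

\begin{prop}\label{Boolean}
If $X$ is a UV-space, then $\CORO(X)$ ordered by inclusion is a BA with meet $\cap$ and complement $\neg$.
\end{prop}

\begin{proof}
The family contains $\varnothing$ and $X=\neg\varnothing$, and $\neg$ is an order-reversing involution of it. So it is a bounded lattice with $U\vee V=\neg(\neg U\cap\neg V)$, in which $U\cap\neg U=\varnothing$ and $U\vee\neg U=X$. Its members are regular upsets, so
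\[U\cap V\subseteq W\iff U\cap V\cap\neg W=\varnothing\iff U\subseteq\neg(V\cap\neg W).\]
Thus $U\mapsto U\cap V$ has a right adjoint and hence preserves joins, which is distributivity.
\end{proof}

\begin{theorem}\label{Char}
For each BA $\A$, the space $UV(\A)$ is a UV-space. For each UV-space $X$, the map $\epsilon_X\colon X\to UV(\CORO(X))$ is a homeomorphism. Hence the UV-spaces are, up to homeomorphism, exactly the spaces $UV(\A)$, and they are all spectral.
\end{theorem}

\begin{proof}
By Theorem \ref{Rep}, $UV(\A)$ satisfies Definition \ref{UVspace}.1, and every proper filter of $\CORO(UV(\A))$ is $\{\widehat{a}\mid a\in F\}=\epsilon_{UV(\A)}(F)$ for some proper filter $F$ of $\A$.

Now let $X$ be a UV-space. Each $\epsilon_X(x)$ is a proper filter. The map $\epsilon_X$ is injective because $\CORO(X)$ is a basis of a $T_0$ space, and it is surjective by Definition \ref{UVspace}.2. Since $\epsilon_X^{-1}[\widehat{U}]=U$ for $U\in\CORO(X)$, this bijection matches a basis of one space with a basis of the other.
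\end{proof}

\section{Morphisms and duality}\label{Duality}

\begin{definition}[{\cite[Definition 6.1]{BH}}]
A \emph{UV-map} is a map between UV-spaces that is spectral and is a p-morphism for the specialization orders.
\end{definition}

In \cite{BH} the preservation of order is not listed as a requirement, since it follows from the continuity of spectral maps. Homeomorphisms between UV-spaces are UV-maps, and so are composites of UV-maps.

\begin{theorem}[ZF]\label{Main}
The functors $UV$ and $\CORO$, acting on morphisms by inverse image, form a dual equivalence between BAs with Boolean homomorphisms and UV-spaces with UV-maps.
\end{theorem}

\begin{proof}
If $h$ is a homomorphism, then $h_+$ is a UV-map by Lemma \ref{Lifting}. If $f\colon X\to Y$ is a UV-map, let $f^+(U)=f^{-1}[U]$. Since $f$ is spectral, Lemma \ref{Commute} shows that $f^+$ maps $\CORO(Y)$ into $\CORO(X)$ and preserves $\neg$. It also preserves $\cap$, so it is a homomorphism. Taking inverse images respects identities and reverses composition, so we have two contravariant functors.

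The maps $a\mapsto\widehat{a}$ and $\epsilon_X$ are isomorphisms by Theorems \ref{Rep} and \ref{Char}. Naturality of the first is equation (\ref{Natural}). Naturality of the second is the equation
\[(f^+)_+(\epsilon_X(x))=\{U\in\CORO(Y)\mid x\in f^{-1}[U]\}=\epsilon_Y(f(x)).\qedhere\]
\end{proof}

\section{Continuous p-morphisms}\label{Continuity}

The morphisms of classical Stone duality are all the continuous maps, and the algebra of a Stone space consists of the open sets with open complement. Lemma \ref{Complement} yields analogues of both facts, in which compactness is not mentioned.

\begin{prop}\label{Clopen}
A subset $U$ of a UV-space $X$ belongs to $\CORO(X)$ iff $U$ is regular and both $U$ and $\neg U$ are open.
\end{prop}

\begin{proof}
The forward direction is part of Definition \ref{UVspace}. For the converse, we may assume that $X=UV(\A)$ and $U\neq\varnothing$. Write the open set $\neg U$ as $\bigcup_{a\in S}\widehat{a}$. By Lemma \ref{Complement}, $U=\neg\neg U$ is the set of proper filters containing $-a$ for every $a\in S$. So the intersection $F$ of all members of $U$ is the least point of $U$. As $U$ is open, $F\in\widehat{b}\subseteq U$ for some $b$, and as $\widehat{b}$ is an upset, $U=\widehat{b}$.
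\end{proof}

\begin{cor}
A map between UV-spaces is a UV-map iff it is a continuous p-morphism.
\end{cor}

\begin{proof}
UV-maps are continuous. Conversely, let $f\colon X\to Y$ be a continuous p-morphism and $V\in\CORO(Y)$. By Lemma \ref{Commute}, the open set $f^{-1}[V]$ is regular, and $\neg f^{-1}[V]=f^{-1}[\neg V]$ is open. So $f^{-1}[V]$ is compact by Proposition \ref{Clopen}. Every compact open subset of $Y$ is a finite union of such sets $V$, so $f$ is spectral.
\end{proof}

\section{Conclusion}

We have obtained the duality of \cite{BH} from a single fact about filters, Lemma \ref{Lifting}. Applied to arbitrary homomorphisms, it supplies the morphisms of the duality. Applied to homomorphisms out of the four-element BA, it supplies the representation of the objects. The further results of \cite{BH}, on hyperspaces, Stone locales, and the translation of algebraic notions, have not been reproved here; they can be built on Theorems \ref{Rep}, \ref{Char}, and \ref{Main} just as before.

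\begin{thebibliography}{99}

\bibitem{BH} N.~Bezhanishvili and W.~H. Holliday, \emph{Choice-free Stone duality}, The Journal of Symbolic Logic 85 (2020), 109--148. Numbering follows arXiv:2112.06859.

\bibitem{Goldblatt} R.~I. Goldblatt, \emph{The Stone space of an ortholattice}, Bulletin of the London Mathematical Society 7 (1975), 45--48.

\bibitem{HMS} K.~H. Hofmann, M.~Mislove, and A.~Stralka, \emph{The Pontryagin Duality of Compact 0-Dimensional Semilattices and Its Applications}, Lecture Notes in Mathematics 396, Springer, 1974.

\bibitem{Holliday} W.~H. Holliday, \emph{Possibility semantics}, in: Selected Topics from Contemporary Logics (M.~Fitting, ed.), College Publications, 2021, 363--476; arXiv:2405.06852.

\bibitem{Massas} G.~Massas, \emph{Choice-free de Vries duality}, Advances in Modal Logic 14, College Publications, 2022; arXiv:2203.09667.

\bibitem{MY} J.~McDonald and K.~Yamamoto, \emph{Choice-free duality for orthocomplemented lattices by means of spectral spaces}, Algebra Universalis 83 (2022); arXiv:2010.06763.

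\bibitem{Mohamed} S.~Mohamed, \emph{Aspects of Stone duality for Boolean algebras}, Part C dissertation, University of Oxford, 2020.

\bibitem{MJ} M.~A. Moshier and P.~Jipsen, \emph{Topological duality and lattice expansions, I: A topological construction of canonical extensions}, Algebra Universalis 71 (2014), 109--126.

\bibitem{Stone} M.~H. Stone, \emph{The theory of representations for Boolean algebras}, Transactions of the American Mathematical Society 40 (1936), 37--111.

\bibitem{Tarski} A.~Tarski, \emph{Der Aussagenkalk\"ul und die Topologie}, Fundamenta Mathematicae 31 (1938), 103--134.

\end{thebibliography}

\end{document}
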